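\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\desc}{\operatorname{desc}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Count}{\textsf{Count}}
\newcommand{\GC}{\textsf{Giant Component}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Limits of Derandomization for Fast Graph Algorithms\\
with Applications to Connectivity, Random Walks, and Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

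\begin{document}
\maketitle

We study whether every almost-linear time randomized graph algorithm can be derandomized with a subpolynomial loss, and give a conditional negative answer. Sampling detects a giant $k$-edge-connected component in a capacitated digraph in time $m^{1+o(1)}$. We show that deterministic algorithms need time $m^{2-o(1)}$, which is tight. The same bound holds for finding, in an undirected unweighted graph, any vertex whose closeness centrality is in the top third. We also obtain an incremental reachability problem with $O(\log n)$ amortized update time against an adaptive adversary, for which deterministic algorithms need $m^{1-o(1)}$.

Random projections cannot be removed either. Deterministic estimation of the distances between $k\le\sqrt n$ pairs of random-walk distributions is as slow as running the walks one by one, and approximating the potential function of the cut-matching game within any factor takes time $n^{3/2-o(1)}$. These bounds assume that the number of inputs accepted by an $N$-variable branching program cannot be certified nondeterministically in time $2^{(1-\Omega(1))N}$. They do not rely on the recently refuted fine-grained hypotheses. For the sampling problems, a polynomial separation remains as long as such certification needs time $2^{0.51N}$.

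\tableofcontents

\section{Introduction}

In the $k$-Edge-Connected Components problem, we are given an $n$-vertex $m$-edge graph $G$ with integral edge capacities, and an integer $k$. Let $\lambda_G(u,v)$ denote the value of a minimum $u$-$v$ cut. Two vertices $u,v$ are \emph{$k$-edge-connected} if $\lambda_G(u,v)\ge k$ and $\lambda_G(v,u)\ge k$. The classes of this equivalence relation are the $k$-edge-connected components of $G$. If one component contains a constant fraction of the vertices, then it is easy to detect with randomness: we sample a few pairs of vertices and compute maximum flows between them.

Steps of this kind, in which one samples a vertex or projects onto a random direction, appear in many fast graph algorithms. For a long time it was not known how to remove them. This changed when Chuzhoy, Gao, Li, Nanongkai, Peng and Saranurak \cite{CGL20} gave a deterministic almost-linear time algorithm for Balanced Cut. They used it to derandomize expander decomposition, worst-case dynamic connectivity, Laplacian solvers and approximate maximum flow, each with an $n^{o(1)}$ loss. Deterministic almost-linear time algorithms followed for global minimum cut \cite{Li21}, exact maximum flow \cite{BCK23}, and Gomory--Hu trees \cite{AKL25}. A key step in the last result is to find a giant $k$-edge-connected component of an \emph{undirected} graph, in place of a random pivot. These results raise a general question: \emph{is randomness ever worth more than a subpolynomial factor for cut, flow and distance problems?}

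Outside graph algorithms there is evidence that it is. Williams \cite{Wil16} showed that a subquadratic derandomization of univariate polynomial identity testing would refute the Nondeterministic Strong Exponential Time Hypothesis (NSETH) of \cite{CGI16}. Chen and Tell \cite{CT21} used his protocol to show that, under a counting form of NSETH, a general worst-case derandomization must lose a factor close to the input length. For Freivalds' test \cite{Fre79}, K\"unnemann \cite{Kun18} studied the consequences of a derandomization, and X.~Chen \cite{Che26} recently showed that deterministic verification and computation of real matrix products have the same arithmetic exponent. We are not aware of a published separation of this kind for a problem about cuts, distances or random walks.

\subsection{Our Results}

Many hypotheses of fine-grained complexity were refuted in 2026. They include the 3SUM and APSP hypotheses \cite{AV26}, the Hyperclique hypothesis \cite{Fis26}, and ETH, together with SETH and NSETH for clauses of fixed width (see \cite{KPS26} for a discussion). We therefore start from a much more general problem, and state our reductions in terms of its exponent.

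A \emph{program} of length $L$ and width $W$ is an oblivious branching program. It has $W$ states, a start state, a set of accepting states, and $L$ steps. Each step reads one input bit, whose index depends only on the step number, and updates the state according to its own table.

\begin{defn}[The exponent $\theta$]
The input to the \Count\ problem is a program $\B$ on $N$ bits, of length and width at most $2^{N^{1/3}}$, and an integer $0\le S\le 2^N$. The goal is to accept iff $\B$ accepts exactly $S$ inputs. We let $\theta$ be the infimum of all $c$ such that \Count\ has a nondeterministic algorithm with running time $O(2^{cN})$.
\end{defn}

Exhaustive search gives $\theta\le1$, and we know of no better bound. The hypothesis $\theta=1$ is a nondeterministic counting version of the branching-program hypothesis of \cite{AHVW16}. It holds if NSETH holds for polynomial-size CNFs of unrestricted width, or merely for polynomial-size Boolean formulas. Refuting it would imply that $\mathsf{E}^{\mathsf{NP}}$ has no polynomial-size formulas \cite{Wil13,AHVW16}.

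Our main result concerns a very weak form of the components problem.

\begin{defn}[\GC\ problem]
The input is a digraph $G$ with integral capacities at most $n$, and an integer $k$. The goal is to distinguish between the following two cases:
\begin{enumerate}
\item \textbf{(Giant)} some $k$-edge-connected component has at least $n/3$ vertices;
\item \textbf{(Trivial)} every $k$-edge-connected component is a single vertex.
\end{enumerate}
\end{defn}

\begin{theorem}[Main Result]\label{thm:main}
If \GC\ has a deterministic algorithm with running time $O(m^c)$, where $c\ge1$, then $c\ge2\theta$. In particular, if $\theta=1$, then deterministic algorithms need time $m^{2-o(1)}$.
\end{theorem}

A maximum flow with polynomially bounded integral capacities can be computed deterministically in time $m^{1+o(1)}$ \cite{BCK23}. Testing $O(\log n)$ random pairs thus solves \GC\ with high probability in time $m^{1+o(1)}$. Deterministically, we can split the vertices into $\lceil n/4\rceil$ groups of size at most four and test all pairs inside each group, in time $m^{2+o(1)}$. So Theorem~\ref{thm:main} is tight if $\theta=1$, and it gives a polynomial separation whenever $\theta>1/2$. In either case, the undirected result of \cite{AKL25} does not extend to digraphs, even for a task that sampling solves.

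Our second result concerns random projections. The \emph{lazy walk matrix} of a $d$-regular graph with adjacency matrix $A$ is $P=(I+A/d)/2$. The \emph{$t$-step walk distance} between vertices $u$ and $v$ is $\norm{P^t(e_u-e_v)}_2$. Given $t$ perfect matchings on $n$ vertices, with lazy walk matrices $P_1,\dots,P_t$, their \emph{potential} is $\norm{P_t\cdots P_1-J/n}_F^2$, where $J$ is the all-ones matrix. This is the progress measure in the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV09}. Projecting onto $O(\log n/\epsilon^2)$ random sign vectors \cite{Ach03} gives $(1+\epsilon)$-approximations of these quantities, in time $n\cdot\poly(t,\log n,1/\epsilon)$ when $d$ is constant.

\begin{theorem}\label{thm:proj}
Let $c\ge1$ and $C\geq 1$ be constants, and let $\alpha\in(0,1/2]$ be rational.
\begin{enumerate}
\item Suppose that a deterministic algorithm, given a simple $151$-regular undirected graph, an integer $t$, and $k\le n^\alpha$ pairs of adjacent vertices, approximates their $t$-step walk distances within factor $n^C$ in time $n^c\cdot\poly(t)$. Then $c\ge(1+\alpha)\theta$.
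\item Suppose that a deterministic algorithm decides whether the potential of $t$ given perfect matchings is zero, in time $n^c\cdot\poly(t)$. Then $c\ge3\theta/2$.
\end{enumerate}
\end{theorem}

If $\theta=1$, the first bound is matched by running the $k$ walks separately. It was remarked in \cite{CGL20} that a direct removal of the projection from the cut player of \cite{KRV09} seems to require quadratic time, and this motivated their recursive approach. Theorem~\ref{thm:proj} proves a form of this remark, with exponent $3/2$. It concerns relative error: the distances in our instances are exponentially small in $t$, so estimates with a large enough additive error are not ruled out.

All our lower bounds also hold for Las Vegas algorithms. They are all conditional, and they do not settle whether expander decomposition has a deterministic near-linear time algorithm (see Section~\ref{sec:open}).

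\subsection{Applications}

Our first application shows that the quadratic gap needs neither directions nor capacities. The \emph{farness} $\far(v)$ of a vertex in a connected graph is the sum of its distances to all other vertices. Its reciprocal is the closeness centrality of $v$. We say that $v$ is \emph{central} if fewer than $n/3$ vertices have strictly smaller farness. A uniformly random vertex is central with probability at least $1/3$. The best of $O(\log n)$ random vertices is central with high probability, and is found in time $O(m\log n)$.

\begin{theorem}\label{thm:central}
If a deterministic algorithm finds a central vertex in every connected undirected unweighted graph in time $O(m^c)$, where $c\ge1$, then $c\ge2\theta$.
\end{theorem}

Next we consider dynamic graphs. Bernstein et al.\ \cite{BBF26} gave conditional separations between oblivious and adaptive adversaries. We separate randomized algorithms that work against an adaptive adversary from deterministic ones. In the \textsf{Reachability Alarm} problem, we are given an integer $K$ and an initially empty digraph that undergoes $m$ edge insertions. A vertex is \emph{heavy} if it can reach more than $K$ other vertices. The algorithm must stay silent while there is no heavy vertex, and must raise an alarm by the time there are $n/3$ heavy vertices.

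\begin{theorem}\label{thm:dyn}
\textsf{Reachability Alarm} has a Monte Carlo algorithm with $O(\log n)$ amortized update time, that succeeds with high probability against an adaptive adversary. If it has a deterministic algorithm with total time $O(m^c)$, where $c\ge1$, then $c\ge2\theta$.
\end{theorem}

Lastly, Freivalds' test checks in almost-linear time whether a product of $m^{o(1)}$ sparse matrices is zero. The proof of Theorem~\ref{thm:proj} yields the following.

\begin{cor}\label{cor:chain}
Suppose that a deterministic algorithm, given $t$ matrices with entries in $\{0,\pm1\}$ and $m$ non-zero entries in total, decides whether their product is zero in time $m^c\cdot\poly(t)$, where $c\ge1$. Then $c\ge3\theta/2$.
\end{cor}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Randomized & Deterministic & Our lower bound\\
\hline\hline
\GC & $m$ & $m^2$ & $m^2$: Theorem~\ref{thm:main}\\ \hline
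Central vertex & $m$ & $m^2$ & $m^2$: Theorem~\ref{thm:central}\\ \hline
\textsf{Reachability Alarm} (per update) & $1$ & $m$ & $m$: Theorem~\ref{thm:dyn}\\ \hline
$k\le\sqrt n$ walk distances & $n$ & $nk$ & $nk$: Theorem~\ref{thm:proj}\\ \hline
Cut-matching potential & $n$ & $n^2$ & $n^{3/2}$: Theorem~\ref{thm:proj}\\ \hline
Sparse matrix product is zero & $m$ & $m^2$ & $m^{3/2}$: Corollary~\ref{cor:chain}\\ \hline
\end{tabular}
\caption{Running times of the standard algorithms, and our deterministic lower bounds for $\theta=1$. Subpolynomial factors and $\poly(t)$ factors are omitted.}
\end{table}

\subsection{Techniques}

A standard fine-grained reduction hides one witness in the input. Since it applies to randomized algorithms too, it cannot prove hardness of a problem that they solve quickly. Following \cite{Wil16,CT21}, we instead use a deterministic graph algorithm to \emph{check a guessed table}.

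\paragraph{Checking a Table by Sampling.}
We split the input of $\B$ into two halves, and guess the number of accepted completions of each first half. We extend this table to a low-degree polynomial, as in \cite{Wil16,BK16}, so that a wrong table is wrong almost everywhere. We then build a DAG with one source per entry. The number of descendants of a source is a fixed number $K$, plus the true value of its entry, minus the guessed value. If the table is correct, all sources have $K$ descendants. Otherwise almost half of them have more, either in this DAG or in the one for the complementary program. Descendants can then be counted by flows or by distances. The use of a flow to count solutions is similar to \cite{KT18}.

\paragraph{From Programs to Graphs.}
The DAG has about $2^{N/2}$ edges, yet it must run a program on about $2^N$ inputs $(a,b)$. A path therefore cannot remember $b$, and has to guess its digits again whenever it needs them. We detect inconsistent guesses by recording their sums and the sum of their squares. This use of convexity is not new. It goes back to Behrend \cite{Beh46}, and appears in lower bounds for shortcuts \cite{Hes03} and in reductions from $k$-SUM \cite{ALW14}. The closest construction we know is that of Tierno and Yang \cite{TY26}, who use such an energy coordinate for reachability diameter.

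For us it is not enough that inconsistent paths end at the wrong place. Their endpoints still count as descendants, and this noise would destroy the low-degree structure. We remove it by \emph{saturation}: a second track of the graph catches an inconsistency, and then reaches every vertex that the inconsistent path could have reached. The noise becomes the same for all sources.

\paragraph{Checking a Table by Projection.}
For Theorem~\ref{thm:proj} we guess the whole matrix of source-to-sink path counts, noise included, and subtract it from the DAG. This gives a linear circuit that should compute zero. We encode the circuit in the kernel of a sparse symmetric matrix, in the spirit of the Feynman--Kitaev construction \cite{KSV02}, and represent signs by a double cover. For the potential function, we use a signing of the hypercube similar to that of Huang \cite{Hua19}. It mixes everything perfectly, except for the output of the circuit.

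\subsection{Paper Organization}

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:graph} we turn programs into layered graphs. We prove Theorem~\ref{thm:main} in Section~\ref{sec:sampling}, and Theorems~\ref{thm:central} and~\ref{thm:dyn} in Section~\ref{sec:apps}. Section~\ref{sec:proj} proves Theorem~\ref{thm:proj} and Corollary~\ref{cor:chain}. Open problems appear in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We use the word RAM with words of logarithmic length. Logarithms are to base $2$. In running times, $m$ bounds both the number of edges and the number of vertices. Throughout, $N$ is the number of variables of the \Count\ instance, and is assumed to be sufficiently large. A quantity is \emph{small} if it is at most $2^{o(N)}$, where the $o(N)$ term depends only on $N$.

Our nondeterministic algorithms call a hypothetical graph algorithm, possibly on inputs that violate its promise. We stop such a call at its time bound and reject. A Las Vegas algorithm can be used in the same way, by guessing random bits for which it halts within its expected running time.

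\subsection{Layered Graphs}

A \emph{layered graph} of \emph{depth} $h$ is a digraph whose vertices are partitioned into non-empty layers $V_0,\dots,V_h$, such that every edge leads from some layer to the next one. The vertices of $V_0$ are called \emph{sources}, and those of $V_h$ are called \emph{sinks}. The \emph{descendants} of $v$ are the vertices other than $v$ that are reachable from it. We denote their number by $\desc(v)$.

\subsection{Polynomials and Convexity}

\begin{fact}\label{fact:poly}
Let $p$ be a prime. Two distinct polynomials of total degree at most $\Delta$ over $\F_p$ agree on at most a $\Delta/p$ fraction of $\F_p^\ell$. Given the table of a function $\F_p^\ell\to\F_p$, the unique polynomial with individual degrees below $p$ that represents it can be computed in time $\ell\cdot p^{\ell+O(1)}$.
\end{fact}

The first part is the Schwartz--Zippel lemma. The second follows by interpolating along one axis at a time.

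\begin{observation}\label{obs:convex}
If $u_1+\dots+u_r=rb$, then $u_1^2+\dots+u_r^2\ge rb^2$, with equality only if $u_j=b$ for all $j$.
\end{observation}

Indeed, the difference between the two sides is $\sum_j(u_j-b)^2$.

\section{From Programs to Layered Graphs}\label{sec:graph}

In this section we consider a program whose input is a pair $(a,b)\in\{0,1\}^\nu\times\{0,1\}^\nu$, where $\nu\le N$. We let $c(a)$ be the number of strings $b$ such that $(a,b)$ is accepted.

\begin{theorem}\label{thm:build}
There is a deterministic algorithm, called \textsc{BuildGraph}, that is given such a program of small length and width. In time $2^{\nu+o(N)}$ it computes layered graphs $H\subseteq H^+$ of small depth, with source set $\{0,1\}^\nu$, such that:
\begin{enumerate}
\item For every pair $(a,b)$ there is a sink $z(a,b)$, computable in small time. The number of paths from $a$ to $z(a,b)$ in $H$ is $1$ if $(a,b)$ is accepted, and $0$ otherwise. The depth, the sink set and the map $z$ depend only on $N$, $\nu$, and the sequence of bit indices that the program reads.
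\item There is an integer $K_0\ge0$ such that every source $a$ has exactly $K_0+c(a)$ descendants in $H^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
By adding idle steps, we may assume that every input bit is read. Let $L$ and $W$ be the length and the width, and let $\beta=\lceil\sqrt{N\log(L+1)}\,\rceil=o(N)$. We split $a$ and $b$, in the same way, into $D=\lceil\nu/\beta\rceil$ \emph{digits} of at most $\beta$ bits each. We view the $i$th digits $a_i,b_i$ as integers in a range $\Sigma_i=\{0,\dots,|\Sigma_i|-1\}$. Step $t$ reads a bit of $a_{i_t}$ or of $b_{i_t}$, for some index $i_t$. Let $r_i(t)$ be the number of steps $t'\le t$ with $i_{t'}=i$.

\paragraph{Positions and Guesses.}
A \emph{position} at time $t$ is a pair $\pi=(q,w)\in\mathbb Z^D\times\mathbb Z$, with $0\le q_i\le(r_i(t)+1)(|\Sigma_i|-1)$ for all $i$, and $0\le w\le t\cdot4^\beta$. Since $D\log(L+1)\le\beta+\log(L+1)$, the number of positions at any time is at most
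\[
2^\nu\,(L+1)^D\,(L\cdot4^\beta+1)=2^{\nu+o(N)}.
\]
Source $a$ has position $(a,0)$. A \emph{guess} at step $t$ is a value $u\in\Sigma_{i_t}$. It moves a position $\pi$ at time $t-1$ to $\pi+(u\,e_{i_t},u^2)$, which is a position at time $t$. A sequence $u_1,\dots,u_t$ of guesses is \emph{consistent} if $u_j=u_{j'}$ whenever $i_j=i_{j'}$.

\begin{claim}\label{claim:unique}
If a consistent sequence of $t$ guesses leads from $(a,0)$ to $\pi$, then no other sequence of $t$ guesses does.
\end{claim}
\begin{proof}
For each $i$ with $r_i(t)>0$, let $b_i$ be the common value of the guesses for digit $i$. Consider any sequence that leads to $\pi$. Its guesses for digit $i$ sum to $r_i(t)b_i$, and the squares of all its guesses sum to $\sum_ir_i(t)b_i^2$. So Observation~\ref{obs:convex} holds with equality for every $i$, and the two sequences coincide.
\end{proof}

\paragraph{The Graph $H$.}
For $1\le t\le L$, layer $t$ has a \emph{state vertex} $(\pi,\sigma)$ for every position $\pi$ at time $t$ and every state $\sigma$. Source $a$ is treated as the vertex $((a,0),\sigma_0)$, where $\sigma_0$ is the start state.

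Consider a vertex $((q,w),\sigma)$ in layer $t-1$, and let $i=i_t$. For every guess $u\in\Sigma_i$ we add an edge to $(\pi',\sigma')$. Here $\pi'$ is the position after the guess, and $\sigma'$ is obtained by running step $t$ from state $\sigma$, as if
\[
b_i=u\qquad\text{and}\qquad a_i=q_i-r_i(t-1)\cdot u.
\]
If the latter value is not in $\Sigma_i$, we use $a_i=0$. Layer $L+1$ has one sink $\pi$ for every position at time $L$, with an edge from $(\pi,\sigma)$ for every accepting state $\sigma$.

Paths from $a$ to layer $t\le L$ correspond one-to-one to sequences of $t$ guesses. Consistent sequences of length $L$ correspond one-to-one to strings $b$. Along such a sequence, $q_i=a_i+r_i(t-1)b_i$ holds before step $t$, so the path follows the run of the program on $(a,b)$. We let $z(a,b)$ be its final position. The first assertion now follows from Claim~\ref{claim:unique}.

\paragraph{The Graph $H^+$.}
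A \emph{mark} is the symbol $*$, the symbol $\bot$, or a pair $(i,u')$ with $u'\in\Sigma_i$. To each of the layers $1,\dots,L$ we add a \emph{marked vertex} $(\pi,\mu)$ for every position $\pi$ and mark $\mu$. Source $a$ also serves as the vertex $((a,0),*)$. For a guess $u$ at step $t$, the position changes as before, and we add an edge for each of the following changes of the mark:
\[
*\to *,\qquad *\to(i_t,u),\qquad (i,u')\to(i,u'),\qquad \bot\to\bot,\qquad (i_t,u')\to\bot\ \text{ if }u'\ne u.
\]
Whenever we add an edge into $(\pi',\bot)$, we also add edges from the same tail to $(\pi',\sigma)$ for all $W$ states $\sigma$. Finally, we connect each vertex $(\pi,\bot)$ of layer $L$ to the sink $\pi$. No edge leads from a state vertex to a marked vertex, except at the sources. The number of marks and all out-degrees are small, so the construction takes time $2^{\nu+o(N)}$.

Fix a source $a$ and a layer $1\le t\le L$. Call a position \emph{good} if a consistent sequence leads to it from $(a,0)$, and \emph{bad} if an inconsistent sequence does. By Claim~\ref{claim:unique}, no position is both. Changing $a$ only translates all positions. Hence the number $g_t$ of good positions, the number $g'_t$ of bad positions, and the number of reachable marked vertices do not depend on $a$.

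If $\pi$ is bad, then $(\pi,\bot)$ is reachable: the path stores the first of two conflicting guesses in its mark. So all $W$ state vertices at $\pi$ are reachable. If $\pi$ is good, then every path to a vertex at $\pi$ follows the one consistent sequence. Such a path never passes from a marked vertex of a layer $t'\geq 1$ to a state vertex, and never gets the mark $\bot$. So exactly one state vertex at $\pi$ is reachable, namely the one that is reachable in $H$.

Layer $t$ thus has $g_t+Wg'_t$ reachable state vertices. Among the sinks, $a$ reaches all $g'_L$ bad positions and exactly $c(a)$ good ones. Summing over the layers proves the second assertion.
\end{proof}

\section{Sampling Cannot Be Removed: Proof of Theorem~\ref{thm:main}}\label{sec:sampling}

All three sampling lower bounds go through the same intermediate object.

\begin{defn}
A \emph{test} is a layered graph $H$ together with an integer $1\le K<|V(H)|$, such that the number of sources is a power of $2$, at least $99\%$ of the vertices are sources, and every other vertex has fewer than $K$ descendants. The test is \emph{flat} if every source has exactly $K$ descendants. It is \emph{skewed} if at least $49\%$ of the sources have more than $K$ descendants.
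\end{defn}

\begin{theorem}\label{thm:tests}
There is a nondeterministic algorithm, called \textsc{GuessTable}, that is given an instance $(\B,S)$ of \Count\ and runs in time $2^{N/2+o(N)}$. Each branch either rejects, or outputs $2N$ tests of small depth. Moreover:
\begin{itemize}
\item if $S$ is correct, then some branch outputs only flat tests; and
\item if $S$ is incorrect, then every non-rejecting branch outputs at least one skewed test.
\end{itemize}
\end{theorem}

Suppose that some procedure accepts all flat tests and rejects all skewed tests produced by \textsc{GuessTable}, in time $2^{cN/2+o(N)}$, where $c\ge1$. We can run it on all $2N$ tests, and accept if it accepts all of them. This solves \Count\ nondeterministically, and so $c\ge2\theta$. We first construct such a procedure from an algorithm for \GC, and then prove Theorem~\ref{thm:tests}.

\subsection{From Tests to Giant Components}

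Given a test $(H,K)$, we let $n=|V(H)|+1$ and $k=K+1$. To obtain the digraph $G$, we reverse all edges of $H$ and give them capacity $n$. We then add a new vertex $s$, an edge of capacity $1$ from $s$ to every non-source vertex, and an edge of capacity $n$ from every source to $s$.

Assume first that the test is flat. For $v\in V(H)$, let $Z_v$ consist of $v$ and its descendants in $H$. The only edges of $G$ that enter $Z_v$ come from $s$. Their total capacity is the number of non-source vertices in $Z_v$, which is at most $K$. Since $H$ is acyclic, and $s$ lies in no set $Z_v$, any two distinct vertices of $G$ can be named $u,v$ so that $v\in V(H)$ and $u\notin Z_v$. Then $\lambda_G(u,v)<k$, so we are in the (Trivial) case.

Assume now that the test is skewed, and let $x$ be a source with $\desc(x)>K$. We can send one flow unit from $s$ to each descendant of $x$, and from there to $x$ along a reversed path. So $\lambda_G(s,x)\ge k$, and also $\lambda_G(x,s)\ge n\ge k$. The component of $s$ then has at least $0.49\cdot0.99\,(n-1)\ge n/3$ vertices, so we are in the (Giant) case.

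Graph $G$ has size at most $2^{N/2+o(N)}$. An $O(m^c)$-time algorithm for \GC\ therefore provides the required procedure, and Theorem~\ref{thm:main} follows.

\subsection{Proof of Theorem~\ref{thm:tests}}

Let $L$ and $W$ be the length and the width of $\B$. We set $\gamma=\lceil\sqrt N\rceil$, $\ell=\lfloor N/(2\gamma)\rfloor$ and $\Delta=L\cdot2^\gamma$. We view the first $\ell\gamma$ input bits as a point of $I^\ell$, where $I=\{0,\dots,2^\gamma-1\}$, and denote the remaining bits by $y$.

We use the $N$ smallest primes that exceed $100\Delta$. By the prime number theorem they are at most $200\Delta$, and their product exceeds $2^N$. Each such prime $p$ satisfies $\gamma\le\log p\le\gamma+O(N^{1/3})$. Thus $p$ is small, and $p^\ell=2^{N/2\pm o(N)}$. We perform the following three steps for each of these primes.

\subsubsection*{Step 1: Extending the Program}

For $1\le i\le\gamma$, let $\psi_i$ be the polynomial over $\F_p$ of degree below $2^\gamma$ that maps each element of $I$ to its $i$th bit. Let $M_{t,0}$ and $M_{t,1}$ be the $W\times W$ transition matrices of step $t$, for the two values of the bit that it reads. For $\xi\in\F_p^\ell$ and a string $y$, we let
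\[
M_t=(1-\zeta_t)M_{t,0}+\zeta_tM_{t,1}.
\]
Here $\zeta_t=\psi_i(\xi_j)$ if step $t$ reads bit $i$ of the $j$th coordinate. If step $t$ reads a bit of $y$, then $\zeta_t$ is that bit.

Let $F_y(\xi)$ be the sum of the entries $(\sigma_0,\sigma)$ of $M_1\cdots M_L$, where $\sigma_0$ is the start state and $\sigma$ ranges over the accepting states. The polynomial $F=\sum_yF_y$ has total degree at most $\Delta$. For $\xi\in I^\ell$, the value $F_y(\xi)$ is the output of $\B$ on $(\xi,y)$. So if $S^*$ is the number of accepted inputs, then
\begin{equation}\label{eq:sum}
\sum_{\xi\in I^\ell}F(\xi)\equiv S^*\pmod p.
\end{equation}

\begin{lemma}\label{lem:extend}
In small time we can construct a program $\B_p$ of small length and width on $\{0,1\}^\nu\times\{0,1\}^\nu$, where $\nu=N/2+o(N)$, with the following property. Identify each $\xi\in\F_p^\ell$ with its binary encoding, padded to $\nu$ bits. Then $c(\xi)\equiv F(\xi)\pmod p$.
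\end{lemma}
\begin{proof}
The second argument consists of $y$, a number $\tau$ of $\lceil\log p\rceil$ bits, and padding. The program computes $F_y(\xi)\in\{0,\dots,p-1\}$, and accepts iff $\tau<F_y(\xi)$ and the padding is zero. Each $y$ then contributes exactly $F_y(\xi)$ to $c(\xi)$.

To compute an entry of a product of consecutive matrices $M_t$, we use Savitch's recursion. We split the product in the middle, and sum over the $W$ middle states, with two recursive calls for each. The recursion has depth $\lceil\log L\rceil=O(N^{1/3})$. Each level stores $O(1)$ indices, states and field elements, which take $O(\sqrt N)$ bits. A leaf reads one coordinate of $\xi$ or one bit of $y$. So the computation uses $O(N^{5/6})$ bits of memory and has at most $W(2W)^{\lceil\log L\rceil}=2^{O(N^{2/3})}$ leaves. The order in which it reads the input does not depend on the input. We obtain $\B_p$ by taking the memory contents as states, and compute its tables by simulation.
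\end{proof}

\subsubsection*{Step 2: Guessing the Table}

For every $\xi\in\F_p^\ell$ we guess an integer $0\le c'(\xi)\le2^\nu$. Using Fact~\ref{fact:poly}, we compute the polynomial $F'$ that represents $c'$ modulo $p$. We reject unless $F'$ has total degree at most $\Delta$ and $\sum_{\xi\in I^\ell}F'(\xi)\equiv S\pmod p$.

If $S=S^*$, then the guess $c'=c$ passes both checks. Assume now that $S\ne S^*$ and that the branch does not reject. Since $|S-S^*|\le2^N$, one of our primes $p$ does not divide $S-S^*$. For this prime, $F'\ne F$ by \eqref{eq:sum}. By Fact~\ref{fact:poly} and Lemma~\ref{lem:extend}, $c'(\xi)\ne c(\xi)$ for at least $99\%$ of the points $\xi$.

We form two pairs: the program $\B_p$ with the table $c'$, and the complement of $\B_p$ with the table $2^\nu-c'$. If $c'=c$, then both tables are exact. If $c'$ differs from $c$ on $99\%$ of the points, then in one of the pairs the true count exceeds the table on at least $49.5\%$ of the points.

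\subsubsection*{Step 3: Constructing the Tests}

We turn each pair into a test. To simplify notation, we denote its true counts by $c$ and its table by $c'$. We compute the graph $H^+$ from Theorem~\ref{thm:build}, and delete the sources that are not in $\F_p^\ell$. We find $K_0$ by computing $\desc(\xi)$ and $c(\xi)$ directly, for a single source $\xi$.

By a \emph{star} we mean a new vertex in layer $1$, called its root, with edges to some number of new vertices in layer $2$. For each $0\le i\le\nu$ we add a star with $2^i$ vertices in total. We connect source $\xi$ to its root iff bit $i$ of $2^\nu-c'(\xi)$ is $1$. Let $M$ be the current number of vertices. We add one more star, with $M+1$ vertices, and connect every source to its root. For $K=K_0+2^\nu+M+1$, we now have
\[
\desc(\xi)=K+c(\xi)-c'(\xi)\qquad\text{for every source }\xi.
\]
Every other vertex has at most $M<K$ descendants. The number $M'$ of non-source vertices satisfies $M'\ge K>p^\ell$.

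Lastly, let $2^d$ be the smallest power of $2$ that is at least $100M'$. We replace each source by $j$ or $j+1$ copies with the same out-neighbors, where $j=\lfloor2^d/p^\ell\rfloor$, so that there are exactly $2^d$ sources. The number $j$ is at least $100$. It is also small, since $M'\le2^{N/2+o(N)}$ and $p^\ell\ge2^{N/2-o(N)}$.

The result is a test. It is flat if $c'=c$. It is skewed if $c>c'$ on $49.5\%$ of the points, since $0.495\cdot100/101>0.49$. Every step takes time $2^{N/2+o(N)}$, and Theorem~\ref{thm:tests} follows.

\section{Applications of the Tests}\label{sec:apps}

\subsection{Closeness Centrality: Proof of Theorem~\ref{thm:central}}

Let $(H,K)$ be a test with layers $V_0,\dots,V_h$, where $h$ is small. We identify $V_0$ with $\{0,1\}^d$, and write $\delta(x,x')$ for the Hamming distance. The main difficulty is that the algorithm may return any central vertex. We must therefore ensure that no auxiliary vertex is more central than the vertices that represent sources.

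\paragraph{The Construction.}
Let $R=100(d+1)(2d+h+1)$. We obtain $G$ from the undirected version of $H$ as follows.
\begin{itemize}
\item For every source $x$, we add a set $C_x$ of $R$ \emph{core} vertices. Whenever $\delta(x,x')=1$, we join every vertex of $C_x$ to every vertex of $C_{x'}$.
\item For every source $x$, we add a path $g_1(x),\dots,g_d(x)$ that ends at $g_d(x)=x$, and join $g_1(x)$ to all vertices of $C_x$.
\item We add a path $z_1,\dots,z_h$. We join each $z_j$ to all vertices of $V_j$, and we also join $z_1$ to all sources.
\end{itemize}
Graph $G$ is connected. Since $R$ is small, it has at most $2^{N/2+o(N)}$ edges. The number of non-core vertices is at most $(d+1)2^d$, so at least $99\%$ of the vertices are core vertices.

We give level $0$ to the core vertices, level $i$ to $g_i(x)$, and level $d+j$ to $z_j$ and to the vertices of $V_j$. An edge changes the level by at most $1$. The vertices of $C_x$ and the vertices $g_i(x)$ have \emph{label} $x$.

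\begin{lemma}\label{lem:far}
There is a number $\Lambda$ such that $\far(v)=\Lambda-\desc(x)$ for every source $x$ and every $v\in C_x$. Moreover, every core vertex has smaller farness than every non-core vertex.
\end{lemma}
\begin{proof}
Fix $v\in C_x$. The other vertices of $C_x$ are at distance $2$ from $v$. Let $w\notin C_x$ have level $i\le d$ and label $x'$. Within levels $0,\dots,d$, an edge changes either the level or one bit of the label. A path from $v$ to $w$ that stays in these levels thus has length at least $\delta(x,x')+i$. Any other path has length at least $(d+1)+(d+1-i)$. Both lengths are attained by walks, the second one through $z_1$. Hence
\begin{equation}\label{eq:dist}
\operatorname{dist}(v,w)=\min\{\delta(x,x')+i,\ 2d+2-i\}.
\end{equation}
By the symmetry of the hypercube, the sum of these distances does not depend on $v$.

Vertex $z_j$ is at distance $d+j$ from $v$. A vertex $w\in V_j$ with $j\ge1$ is therefore at distance $d+j$ or $d+j+1$. The distance is $d+j$ iff some path from $v$ to $w$ increases the level at every step. Such a path passes through $x$, and cannot leave the path $z_1,\dots,z_h$ once it enters it. So the distance is $d+j$ iff $w$ is a descendant of $x$. This proves the first assertion.

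Next, \eqref{eq:dist} shows that $g_i(x')$ is at distance at least $\delta(x,x')+1$ from every vertex of $C_x$. Vertices of level above $d$ are at distance at least $d+1$ from all core vertices. So every non-core vertex has farness at least $R\,2^d(d/2+1)$. On the other hand, $v$ is within distance $2d+h+1$ of every non-core vertex, and so
\[
\far(v)\le R\,2^d\cdot\frac d2+2R+(d+1)2^d(2d+h+1)<R\,2^d\Big(\frac d2+1\Big).\qedhere
\]
\end{proof}

We compute $\Lambda$ with one search in $G$ and one search in $H$. We then run the assumed algorithm to obtain a central vertex $v$, and accept iff $\far(v)\ge\Lambda-K$.

If the test is flat, then by Lemma~\ref{lem:far} all vertices have farness at least $\Lambda-K$, and we accept. If it is skewed, then at least $0.49\cdot0.99\,n>n/3$ vertices have farness below $\Lambda-K$. Every central vertex is then among them, and we reject. By the discussion following Theorem~\ref{thm:tests}, $c\ge2\theta$.

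\subsection{Incremental Reachability: Proof of Theorem~\ref{thm:dyn}}

For the upper bound, we sample $O(\log n)$ vertices. For each of them we maintain the set of reachable vertices by an incremental graph search, in total time $O(m)$. We raise the alarm as soon as a sampled vertex is heavy, so the alarm is never early.

Fix the random bits of the adversary, and consider the sequence of insertions that it produces if it never sees an alarm. This sequence is independent of the sample, and the real sequence agrees with it until the alarm. Consider the first time at which it has $n/3$ heavy vertices. With high probability one of them was sampled, and then the alarm is raised by that time.

For the lower bound, given a test $(H,K)$, we insert the edges of $H$ in any order, and accept iff there is no alarm. In a flat test no vertex ever becomes heavy. In a skewed test more than $n/3$ vertices do. As before, we get $c\ge2\theta$.

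\section{Random Projections Cannot Be Removed: Proof of Theorem~\ref{thm:proj}}\label{sec:proj}

A \emph{signed circuit} is a layered graph with no parallel edges, whose in-degrees and out-degrees are at most $2$, and whose edges have signs $\pm1$. The sign of a path is the product of the signs of its edges. The \emph{transfer matrix} $E$ has an entry $E[a,z]$ for every source $a$ and sink $z$, equal to the sum of the signs of all paths from $a$ to $z$.

\begin{theorem}\label{thm:circuit}
For every rational $\alpha\in(0,1/2]$ there is a nondeterministic algorithm, called \textsc{GuessMatrix}, that is given an instance $(\B,S)$ of \Count\ and runs in time $2^{N/(1+\alpha)+o(N)}$. Each branch either rejects, or outputs a signed circuit of small depth, with $M$ vertices and at most $M^\alpha$ sources. Moreover:
\begin{itemize}
\item if $S$ is correct, then some branch outputs a circuit with $E=0$; and
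\item if $S$ is incorrect, then no branch does.
\end{itemize}
\end{theorem}

It follows that, if we can decide whether $E=0$ for these circuits in time $M^c\cdot2^{o(N)}$, where $c\ge1$, then $c\ge(1+\alpha)\theta$. Since $E$ is the product of the signed adjacency matrices of consecutive layers, setting $\alpha=1/2$ proves Corollary~\ref{cor:chain}. We now prove Theorem~\ref{thm:circuit}, and then reduce the test $E=0$ to each of the two problems in Theorem~\ref{thm:proj}.

\subsection{Proof of Theorem~\ref{thm:circuit}}

Let $\nu=\lfloor\alpha N/(1+\alpha)\rfloor\le N/3$. We split the input of $\B$ as $(a,b,y)$, where $a$ and $b$ have $\nu$ bits each. For every string $y$, let $\B_y$ be the program on $(a,b)$ obtained by fixing $y$. A step that used to read a bit of $y$ now reads the first bit of $a$ and ignores it. All programs $\B_y$ read the same sequence of bits.

We apply \textsc{BuildGraph} to every $\B_y$. We take the union of the resulting graphs $H$, in which the sources and the sinks are shared and all other vertices are distinct. The union has size $2^{N-\nu+o(N)}$, small depth $h_0$, and at most $2^{\nu+o(N)}$ sinks. Let $Y[a,z]$ be the number of paths from $a$ to $z$ in it. By Theorem~\ref{thm:build}, $\B$ accepts exactly $\sum_{a,b}Y[a,z(a,b)]$ inputs.

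All out-degrees are below $2^{2N}$, so the entries of $Y$ have at most $r=2Nh_0$ bits, and $r$ is small. We guess a matrix $Y'$ of the same dimensions with non-negative $r$-bit entries, and reject unless $\sum_{a,b}Y'[a,z(a,b)]=S$. This takes time $2^{2\nu+o(N)}\le2^{N-\nu+o(N)}$. It remains to build a signed circuit with $E=Y-Y'$.

We subdivide the edges that enter the sinks, so that the depth becomes $r$. For every source $a$ we add a path $a=a_0,a_1,\dots,a_{r-1}$. For every sink $z$ we add vertices $z_1,\dots,z_{r-1}$, let $z_r=z$, and add two parallel edges from each $z_i$ to $z_{i+1}$. The subscripts indicate the layers. All edges so far have sign $+1$. For $0\le i<r$, we add an edge of sign $-1$ from $a_i$ to $z_{i+1}$ iff bit $r-1-i$ of $Y'[a,z]$ is $1$. There are $2^{r-1-i}$ paths from $z_{i+1}$ to $z$, so the transfer matrix is $Y-Y'$.

To reduce the degrees, we replace the edges that leave each vertex by a tree of depth exactly $2N$, with out-degrees at most $2$ and one leaf per edge. We do the same for the edges that enter each vertex. Tree edges have sign $+1$, and each original edge now joins two leaves. This removes all parallel edges, preserves the transfer matrix, and multiplies the size and the depth by $O(N)$. Finally, we add isolated non-source vertices until $M\ge2^{N/(1+\alpha)}$, so that $2^\nu\le M^\alpha$. The total time is $2^{N-\nu+o(N)}=2^{N/(1+\alpha)+o(N)}$.

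\subsection{Walk Distances}

\begin{lemma}\label{lem:walk}
Let $\rho_1=230/302$ and $\rho_2=222/302$. Given a signed circuit of depth $h\ge1$ with $M$ vertices, we can compute in time $O(M)$ a simple $151$-regular graph with $320M$ vertices, and an edge $(u_a,v_a)$ for every source $a$. For all $t$, the $t$-step walk distance between $u_a$ and $v_a$ is:
\begin{itemize}
\item at most $\sqrt2\,\rho_2^{\,t}$, if row $a$ of $E$ is zero; and
\item at least $4^{-h}\rho_1^{\,t}/13$, otherwise.
\end{itemize}
\end{lemma}

For some $t=O(h+C\log n)$, which is small, the two bounds differ by a factor greater than $n^{2C}$. Estimates within factor $n^C$ then decide whether $E=0$. The first part of Theorem~\ref{thm:proj} thus follows from the lemma.

\begin{proof}
We proceed in three steps.

\paragraph{Step 1: A Symmetric Matrix.}
Let $V$ be the vertex set of the circuit, and let $A$ be its signed adjacency matrix. Every row and column of $A$ has at most two non-zero entries, so $\norm A\le2$. All singular values of $T=4I-A$ are therefore at least $2$. Let $T_0$ consist of the rows of $T$ that are indexed by non-sink vertices, and let $Q=T_0^\top T_0$. Since $T_0T_0^\top$ is a principal submatrix of $TT^\top$, all non-zero eigenvalues of $Q$ are at least $4$. The matrix $Q$ is integral, and $s_x=\sum_{x'}|Q_{xx'}|\le36$ for every $x\in V$.

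A vector $f$ lies in $\ker Q$ iff $f(x)=\frac14\sum_{x'}A_{xx'}f(x')$ for every non-sink vertex $x$. Its values on the sinks can be chosen freely, and they determine all other values. In particular,
\[
f(a)=4^{-h}\sum_zE[a,z]f(z)\qquad\text{for every source }a.
\]
Let $\Pi$ be the orthogonal projection onto $\ker Q$. If row $a$ of $E$ is zero, then $\Pi e_a=0$. Otherwise, choose $z$ with $E[a,z]\ne0$, and let $f\in\ker Q$ be $1$ on $z$ and $0$ on the other sinks. The restriction of $f$ to layer $j$ has norm at most $2^{j-h}$, so $\norm f\le2$. Since $|f(a)|\ge4^{-h}$, we get $\norm{\Pi e_a}\ge4^{-h}/2$.

\paragraph{Step 2: A Regular Multigraph.}
We define a multigraph $G_0$ on $V\times\{\pm1\}\times\{0,1\}$, with the following edges:
\begin{itemize}
\item for every unordered pair $x\ne x'$ with $Q_{xx'}\neq0$, and all $\sigma,i$, there are $2|Q_{xx'}|$ edges between $(x,\sigma,i)$ and $(x',-\sigma\operatorname{sgn}Q_{xx'},i)$;
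\item for all $x,i$, there are $2Q_{xx}$ edges between $(x,1,i)$ and $(x,-1,i)$; and
\item for all $x,\sigma,\sigma'$, there are $36-s_x$ edges between $(x,\sigma,0)$ and $(x,\sigma',1)$.
\end{itemize}
Graph $G_0$ is $72$-regular and has no self-loops. For $f\in\mathbb R^V$, define $\hat f(x,\sigma,0)=\sigma f(x)$ and $\hat f(x,\sigma,1)=0$. The contributions of the edges of the third type cancel on $\hat f$. So the adjacency matrix of $G_0$ maps $\hat f$ to $-2\,\widehat{Qf}$.

\paragraph{Step 3: A Simple Graph.}
We replace every vertex $v$ of $G_0$ by a clique on $\{v\}\times\mathbb Z_{80}$. For every bundle of $\mu\le72$ parallel edges, we order its endpoints as $v,v'$. We then join $(v,j)$ to $(v',j+j')$, for all $j\in\mathbb Z_{80}$ and $0\le j'<\mu$. The resulting graph $G$ is simple and $151$-regular. Let $A_G$ be its adjacency matrix. Let $\tilde f$ be the vector that equals $\hat f(v)$ on the clique of $v$, so that $\norm{\tilde f}=\sqrt{160}\,\norm f$.

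The matrix $A_G$ acts on the vectors $\tilde f$ as $79I-2Q$. The eigenvalues of this action are $79$ on $\ker Q$, and at most $71$ on its orthogonal complement. The vectors that sum to zero on every clique also form an invariant subspace. On it, the cliques contribute $-I$ and the other edges contribute a matrix of norm at most $72$, so the eigenvalues are again at most $71$. The eigenvalues $79$ and $71$ of $A_G$ correspond to the eigenvalues $\rho_1$ and $\rho_2$ of $P$, and all eigenvalues of $P$ are non-negative.

We let $u_a=((a,1,0),0)$ and $v_a=((a,-1,0),0)$. These vertices are adjacent, since $Q_{aa}>0$. The vector $e_{u_a}-e_{v_a}$ has norm $\sqrt2$. It is the sum of $\widetilde{e_a}/80$ and a vector that sums to zero on every clique. So its component with eigenvalue $\rho_1$ has norm $\norm{\Pi e_a}/\sqrt{40}$, and all its other components have eigenvalues in $[0,\rho_2]$. Both bounds now follow from Step 1, as $2\sqrt{40}<13$.
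\end{proof}

\subsection{The Potential of the Cut-Matching Game}

The second part of Theorem~\ref{thm:proj} follows from Theorem~\ref{thm:circuit} with $\alpha=1/2$, together with the next lemma.

\begin{lemma}
Given a signed circuit of depth $h$ with $M$ vertices, we can compute $t=O(h+\log M)$ perfect matchings on $n=O(M)$ vertices, in time $O(nt)$, whose potential is zero iff $E=0$.
\end{lemma}
\begin{proof}
Let $d=\lceil\log M\rceil+2$. We call the strings $\rho\in\{0,1\}^d$ \emph{registers}. Every vertex of the circuit gets two registers of its own, called its \emph{ports}, whose first bit is $0$. The matchings are defined on the vertex set $\{0,1\}^d\times\{\pm1\}$.

We specify each matching by a set of disjoint pairs of registers, with a sign for each pair. If $\rho$ and $\rho'$ are paired with sign $s$, we match $(\rho,\sigma)$ to $(\rho',s\sigma)$ for both values of $\sigma$. If $\rho$ is unpaired, we match $(\rho,1)$ to $(\rho,-1)$.

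Every function on the vertices is the sum of an \emph{even} function, which does not depend on $\sigma$, and an \emph{odd} function, of the form $\sigma f(\rho)$. The lazy walk matrix of each matching preserves both types. On an odd function, it replaces $f(\rho)$ by $(f(\rho)+sf(\rho'))/2$ if $\rho$ is paired with $\rho'$, and by $0$ if $\rho$ is unpaired.

\paragraph{Phase 1: Evaluate.}
The first matching pairs the two ports of every source, with sign $+1$. After it is applied to an odd function, both ports of each source $a$ hold a common value $\xi_a$, and all other registers hold $0$. Every vector $\xi$ can arise in this way.

We then use two matchings for each layer $j=1,\dots,h$. In the first, every edge from layer $j-1$ to layer $j$ pairs a port of its tail with a port of its head, using the sign of the edge. Since all in-degrees and out-degrees are at most $2$, these pairs can be chosen to be disjoint. The second matching pairs the two ports of every vertex of layer $j$, with sign $+1$. After these two matchings, both ports of such a vertex hold one quarter of the signed sum of the values of its in-neighbors, and all other registers hold $0$.

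At the end of the phase, the ports of each sink $z$ hold $4^{-h}\sum_a\xi_aE[a,z]$. So Phase 1 maps all odd functions to zero iff $E=0$.

\paragraph{Phase 2: Mix.}
For $i=1,\dots,d$, we pair every register $\rho$ with $\rho\oplus e_i$, using the sign $(-1)^{\rho_{i-1}}$, where $\rho_0=0$. The signs have no effect on even functions, so this phase maps every even function to its average.

On odd functions, the $i$th matching acts as $(I+\Gamma_i)/2$, where $(\Gamma_if)(\rho)=(-1)^{\rho_{i-1}}f(\rho\oplus e_i)$. Each $\Gamma_i$ is a symmetric involution, and $\Gamma_{i-1}\Gamma_i=-\Gamma_i\Gamma_{i-1}$. We claim that the function $f$ entering the $i$th matching satisfies $\langle f,\Gamma_if\rangle=0$. For $i=1$ this holds because $f$ is supported on ports, whose first bit is $0$. For $i>1$ we have $\Gamma_{i-1}f=f$, and so
\[
\langle f,\Gamma_if\rangle=\langle f,\Gamma_{i-1}\Gamma_i\Gamma_{i-1}f\rangle=-\langle f,\Gamma_if\rangle.
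\]
Each of the $d$ matchings therefore multiplies $\norm f^2$ by exactly $1/2$, and a non-zero output of Phase 1 remains non-zero.

The matrix $J/n$ maps even functions to their average and odd functions to zero. Since Phase 1 preserves averages, we conclude that $P_t\cdots P_1=J/n$ iff $E=0$.
\end{proof}

\section{Open Problems}\label{sec:open}

The main question left by \cite{CGL20} remains open: is there a deterministic near-linear time algorithm for expander decomposition with polylogarithmic loss? By \cite{MPY26}, it would give deterministic dynamic connectivity with polylogarithmic worst-case update time. Our method cannot rule it out, since our reductions lose subpolynomial factors.

Theorem~\ref{thm:proj} is tight only for $k\le\sqrt n$, because we guess a matrix with about $k^2$ entries. It would be interesting to prove a quadratic bound for the potential function. It would be even more interesting to prove any superlinear bound for a well-conditioned problem, such as approximating the second eigenvalue of a bounded-degree graph within a small additive constant.

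Finally, our separations need $\theta>1/2$ for sampling, and $\theta>2/3$ for projections. Can a polynomial separation be based on $\theta>0$ alone?

\end{document}
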